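\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\est}{\hat\theta_M^N}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
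\DeclareMathOperator*{\argmin}{arg\,min}

\title{Efficient density estimation from batched broken random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{broken random sample}, a model going back to DeGroot, Feder and Goel (1971), $M$ i.i.d.\ pairs are drawn and their two coordinates are reported as separate unordered lists. Bi, Schmitzer and Stier (2026) showed that a parametric joint density can be estimated from $N$ such batches at rate $N^{-1/2}$, uniformly for large $M$. We determine the optimal error, including its constant. For bounded densities with maximal correlation below one, we prove that the Fisher information of a batch lies within $O(1/M)$ of an explicit finite limit. We construct a permanent-free estimator that has sub-Gaussian tails for every $M$ and is locally minimax up to a factor $1+O(N^{-1/2}+M^{-1})$. The earlier estimator can miss this optimum by an arbitrarily large factor. We also find the limiting Fisher information of a broken bivariate normal sample.
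\end{abstract}

\section{Introduction}
\subsection{Problem statement and related work}

\paragraph{Problem statement.}
Let $\pi$ be a probability measure on a product $\X\times\Y$ of measurable spaces. A \emph{batch} consists of $M$ independent pairs $Z_i=(X_i,Y_i)$ with law $\pi$, of which only the multisets $\{X_1,\dots,X_M\}$ and $\{Y_1,\dots,Y_M\}$ are recorded \cite{DFG}. Inference from one batch was studied for normal pairs in \cite{DG,CL}. Its limits were established in \cite{BH,JWX}: one large batch reliably reveals dependence only if $\pi$ has infinite $\chi^2$-information or maximal correlation one.

The task considered here is to estimate $\pi$ from $N$ independent batches. A qualitative convergence result is given in \cite{BBSSS}. The best quantitative result we know is the main theorem of Bi, Schmitzer and Stier \cite{BSS}. In a parametric class of densities $p^\theta$, they take a minimiser $\theta_M^N$ of
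\begin{equation}\label{eq:BSSloss}
f_M^N(\theta)=-\frac1N\sum_{k=1}^N\sum_{i,j=1}^M\log\Big(1+\frac{p^\theta(X_i^k,Y_j^k)-1}{M}\Big).
\end{equation}
With $\theta_M$ the minimiser of $f_M=\E f_M^N$, they prove
\begin{equation}\label{eq:BSS}
\Pb\big(|\theta_M^N-\theta_M|\ge t\big)\le C_1\exp\big(-C_2\min\{t^2N,t\sqrt N\}\big)\qquad(M\ge M_0,\ t\le t_0).
\end{equation}
No lower bound accompanies \eqref{eq:BSS}. In particular, it leaves open whether a better use of the $NM$ pairs could give an error that decreases to zero with $M$. We show that it cannot, find the smallest possible error, and attain it.

\paragraph{Gaussian approximations.}
The idea of replacing the likelihood of a batch by a Gaussian one is not new. Chan and Loh \cite{CL} do this for normal pairs, using $k$-statistics, and report that little information is lost. Jiao, Wu and Xu \cite{JWX} build tests on such an approximation. Related asymptotics for permanents are proved in \cite{DLP}.

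The work closest to Theorem~\ref{thm:info} is that of Harchaoui, Liu and Pal \cite{HLP}. Using Hoeffding-type decompositions, they find the limit law of the likelihood ratio of a batch. Their second-order chaos expansion, applied to the score, gives the same quadratic statistic as ours, with a remainder that vanishes \emph{in probability}. By Fatou's lemma this bounds the limiting Fisher information from below. Optimality of an estimator requires a bound from \emph{above}, and that bound is the main new step of this paper.

\paragraph{Applications.}
In \cite{BBSSS,BSS} batches model microscopy images of two interacting species, or snapshots of indistinguishable particles in a flow. Our results quantify how much can be gained by putting more particles in an image, and how many images a given accuracy requires.

\subsection{Outline}
Section~\ref{sec:main} defines the estimator and states the results. Section~\ref{sec:prelim} contains general tools, and Section~\ref{sec:proofs} the main proofs. Section~\ref{sec:examples} evaluates the constants in examples and treats the bivariate normal distribution.

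\subsection{Problem description and main results}\label{sec:main}
As in \cite{BSS}, the marginals $\mu,\nu$ are known, and the candidates $\pi^\theta=p^\theta\cdot(\mu\otimes\nu)$ form a class of the following kind.

\begin{definition}\label{def:class}
The set $\Theta\subset\R^d$ is open and has diameter $D<\infty$. The measurable functions $p^\theta:\X\times\Y\to[0,U]$, $\theta\in\bar\Theta$, satisfy the following for all $x,y$.
\begin{enumerate}
\item The map $\theta\mapsto p^\theta(x,y)$ is $\mathcal L$-Lipschitz on $\bar\Theta$ and $C^2$ on $\Theta$, with second directional derivatives bounded by $\mathcal L'$.
\item $\int p^\theta(\cdot,y)\dd\mu=\int p^\theta(x,\cdot)\dd\nu=1$.
\end{enumerate}
\end{definition}

Equip $\mathbb S=\X\sqcup\Y$ with the measure $\mu+\nu$, and write $[h]$ for the integral operator on $L^2(\mathbb S)$ with kernel $h$. Put $q^\theta(x,y)=q^\theta(y,x)=p^\theta(x,y)-1$, and $q^\theta=0$ on $\X^2\cup\Y^2$. Define
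\[
K_\theta=[q^\theta],\qquad \Sigma_\theta=\Id+K_\theta .
\]
The operator norm $\norm{K_\theta}$ is the maximal correlation of $\pi^\theta$.

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(a)] $\norm{K_\theta}<1$ for every $\theta\in\bar\Theta$.
\item[(b)] A point $\theta_0\in\Theta$ is fixed such that, in $L^2(\mu\otimes\nu)$, we have $p^\theta\ne p^{\theta_0}$ for $\theta\in\bar\Theta\setminus\{\theta_0\}$, and $\partial_1p^{\theta_0},\dots,\partial_dp^{\theta_0}$ are linearly independent.
\end{enumerate}
\end{assumption}

Part (b) is the hypothesis of \eqref{eq:BSS} when $\pi=\pi^{\theta_0}$. Part (a) is additional. Since $K_\theta$ is compact, (a) fails only if a nonconstant function of $X$ almost surely equals a function of $Y$. Thus it holds for positive densities, and it also allows zeros. By continuity, $\lambda:=\max_{\bar\Theta}\norm{K_\theta}<1$.

Let $\Ball(\theta,\delta)$ denote a closed ball. Taylor expansion near $\theta_0$ and compactness away from it give $\delta_0,\tau>0$ such that $\Ball(\theta_0,2\delta_0)\subset\Theta$ and
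\begin{equation}\label{eq:ident}
\norm{p^\theta-p^{\theta^*}}_{L^2(\mu\otimes\nu)}\ge\tau|\theta-\theta^*|\qquad\text{for }\theta\in\bar\Theta,\quad\theta^*\in\Theta_0:=\Ball(\theta_0,\delta_0).
\end{equation}
Unless stated otherwise, Definition~\ref{def:class} and Assumption~\ref{ass} are in force, and $c,C>0$ depend only on $d,D,U,\mathcal L,\mathcal L',\lambda,\tau,\delta_0$.

Call a measurable function of a batch \emph{observable} if it is invariant under separate permutations of the $x_i$ and of the $y_i$. An estimator is a measurable function of the $N$ batches that is observable in each of them. Expectations of observable functions can be computed with the density
\[
L_M^\theta=\frac1{M!}\sum_{\sigma\in\mathrm{Sym}(M)}\prod_{i=1}^Mp^\theta(x_i,y_{\sigma(i)})
\]
with respect to $(\mu\otimes\nu)^{\otimes M}$. The score of a batch is $S_M(\theta)=\nabla L_M^\theta/L_M^\theta$, set to zero where $L_M^\theta=0$. Its Fisher information is $I_M(\theta)=\E_\theta S_MS_M^\top$.

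We now define the estimator. For a symmetric kernel $h$ on $\mathbb S$, let
\[
A_M(h)=\frac1M\Big(\sum_{i<j}h(X_i,X_j)+\sum_{i<j}h(Y_i,Y_j)+\sum_{i,j}h(X_i,Y_j)\Big),
\]
and let $A_M^k(h)$ be the value of this observable statistic on batch $k$. The operator $\Sigma_\theta^{-1}-\Id=-K_\theta+K_\theta\Sigma_\theta^{-1}K_\theta$ has the bounded kernel
\begin{equation}\label{eq:r}
r^\theta(\xi,\xi')=-q^\theta(\xi,\xi')+\ip{q^\theta(\xi,\cdot),\Sigma_\theta^{-1}q^\theta(\xi',\cdot)}.
\end{equation}
Choosing minimisers measurably, set
\begin{equation}\label{eq:loss}
g_M^N(\theta)=\frac1N\sum_{k=1}^NA_M^k(r^\theta)+\frac12\tr\big(\log\Sigma_\theta+\Sigma_\theta^{-1}-\Id\big),\qquad\est\in\argmin_{\bar\Theta}g_M^N .
\end{equation}

\begin{remark}[Comparison with \cite{BSS}]
On centred test functions, the two empirical processes of a batch have joint covariance $\Sigma_\theta$. Formally, \eqref{eq:loss} is their Gaussian negative log-likelihood with the diagonal terms replaced by their mean. Unlike \eqref{eq:BSSloss}, it also uses pairs of points of the same species. Neither $r^\theta$ nor the trace depends on the data or on $M$. Given these, an evaluation of \eqref{eq:loss} takes $O(NM^2)$ operations, as for \eqref{eq:BSSloss}.
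\end{remark}

The first result identifies the information in a large batch. Define the matrix
\[
I_\infty(\theta)_{ll'}=\tfrac12\tr\big(\Sigma_\theta^{-1}\,\partial_lK_\theta\,\Sigma_\theta^{-1}\,\partial_{l'}K_\theta\big).
\]

\begin{theorem}\label{thm:info}
For all $\theta\in\Theta_0$ and $M\ge1$ we have $I_M(\theta)\succeq c\,\Id$,
\[
\norm{I_M(\theta)-I_\infty(\theta)}\le\frac CM\qquad\text{and}\qquad\E_\theta\big|S_M(\theta)+\nabla g_M^1(\theta)\big|^2\le\frac CM .
\]
\end{theorem}

The second result replaces \eqref{eq:BSS} by a sub-Gaussian bound with no restriction on $M$ or $t$, and gives the leading constant of the error.

\begin{theorem}\label{thm:upper}
For all $\theta^*\in\Theta_0$, $M,N\ge1$ and $t>0$,
\begin{gather*}
\Pb_{\theta^*}\big(|\est-\theta^*|\ge t\big)\le4e^{-cNt^2},\\
\big\|N\,\E_{\theta^*}(\est-\theta^*)(\est-\theta^*)^\top-I_M(\theta^*)^{-1}\big\|\le C\big(N^{-1/2}+M^{-1}\big).
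\end{gather*}
Moreover, $\sqrt N(\est-\theta^*)$ converges in law to $\mathcal N(0,I_\infty(\theta^*)^{-1})$ as $M,N\to\infty$ at arbitrary relative rates.
\end{theorem}

The third result shows that this constant cannot be improved. For an estimator $\tilde\theta$ and a ball $\Ball\subset\Theta_0$ of radius $\delta>0$, let
\[
\mathcal R_M^N(\tilde\theta)=\sup_{\theta\in\Ball}\frac{N\,\E_\theta|\tilde\theta-\theta|^2}{\tr I_M(\theta)^{-1}} .
\]

\begin{theorem}\label{thm:lower}
For all $M,N\ge1$,
\begin{equation}\label{eq:minimax}
1-C\Big(\frac1{N\delta^2}+\frac1M\Big)\le\inf_{\tilde\theta}\mathcal R_M^N(\tilde\theta)\le\mathcal R_M^N(\est)\le1+C\Big(\frac1{\sqrt N}+\frac1M\Big).
\end{equation}
Suppose in addition that $\inf_{\theta,x,y}p^\theta(x,y)>0$. Let $\check\theta_M^N$ be the maximum likelihood estimator if $2^M\le\log N$, and $\est$ otherwise. Then $\mathcal R_M^N(\check\theta_M^N)$ and $\inf_{\tilde\theta}\mathcal R_M^N(\tilde\theta)$ both tend to $1$ as $N\to\infty$, uniformly over all $M\ge1$.
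\end{theorem}

Finally, we sharpen \eqref{eq:BSS} under its original hypotheses and compute the efficiency of $\theta_M^N$. Put
\[
G_{ll'}=\tfrac12\tr(\partial_lK_\theta\,\partial_{l'}K_\theta),\qquad\Omega_{ll'}=\tfrac12\tr(\partial_lK_\theta\,\Sigma_\theta\,\partial_{l'}K_\theta\,\Sigma_\theta).
\]

\begin{proposition}\label{prop:BSS}
In place of Assumption~\ref{ass}, suppose as in \cite{BSS} that $\pi=p^*\cdot(\mu\otimes\nu)$ has marginals $\mu,\nu$, and that $\norm{p^\theta-p^*}^2_{L^2(\mu\otimes\nu)}$ has a unique minimiser on $\bar\Theta$, which lies in $\Theta$ and has positive definite Hessian. Then there are $M_0$ and $c>0$, independent of $M$ and $N$, such that
\[
\Pb\big(|\theta_M^N-\theta_M|\ge t\big)\le4e^{-cNt^2}\qquad(M\ge M_0,\ N\ge1,\ t>0).
\]
If $p^*=p^{\theta^*}$, then $N\,\E(\theta_M^N-\theta^*)(\theta_M^N-\theta^*)^\top\to G^{-1}\Omega G^{-1}$ as $M,N\to\infty$, with $G,\Omega$ evaluated at $\theta^*$.
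\end{proposition}

\begin{remark}[Scope]
The optimality statements concern correctly specified models, and we have not optimised the constants in the remainders. The bivariate normal family violates the bound $p^\theta\le U$. For that family we prove convergence of $I_M$ without a rate (Theorem~\ref{thm:normal}), and we do not claim Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
We use three known facts.

\paragraph{Hoeffding decomposition \cite[Section 11.4]{vdV}.}
Every $F\in L^2(\pi^{\otimes M})$ that is symmetric in the pairs can be written as
\[
F=\sum_{n=0}^M\ \sum_{i_1<\dots<i_n}F_n(Z_{i_1},\dots,Z_{i_n}),
\]
where the \emph{kernels} $F_n$ are symmetric and have $\pi$-integral zero in each argument. We have $\E FF'=\sum_n\binom Mn\ip{F_n,F'_n}$, and the kernels of $\E(F\mid Z_1,\dots,Z_m)$ are $F_0,\dots,F_m$.

\paragraph{Rio's inequality \cite[Theorem 2.1]{Rio}.}
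Martingale differences $D_j$ satisfy $\norm{\sum_jD_j}_{L^n}^2\le(n-1)\sum_j\norm{D_j}_{L^n}^2$ for $n\ge2$.

\paragraph{Bernstein's inequality \cite[Sections 2.7 and 2.8]{Ver}.}
The norm $\norm F_{\psi_1}=\inf\{t>0:\E e^{|F|/t}\le2\}$ is equivalent to $\sup_{n\ge2}\norm F_{L^n}/n$. If $F$ is centred, the average of $N$ independent copies exceeds $C\norm F_{\psi_1}(\sqrt{x/N}+x/N)$ in modulus with probability at most $2e^{-x}$. Here $C$ is absolute.

\medskip
Let $\mathcal K$ be the Banach space, under the supremum norm, of bounded measurable symmetric kernels $h$ on $\mathbb S$ with $\int h(\xi,\cdot)\dd\mu=\int h(\xi,\cdot)\dd\nu=0$ for all $\xi$. It contains $q^\theta$ and $r^\theta$. Let $\mathbb H=L^2_0(\mu)\oplus L^2_0(\nu)\subset L^2(\mathbb S)$, where the subscript indicates mean zero, and define
\[
J:\mathbb H\to L^2(\pi),\qquad J(\phi,\chi)(x,y)=\phi(x)+\chi(y).
\]
For $h\in\mathcal K$, the operator $[h]$ preserves $\mathbb H$ and vanishes on $\mathbb H^\perp$. If $\pi=\pi^\theta$, then $J^*J=\Sigma_\theta$ on $\mathbb H$.

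\begin{lemma}\label{lem:quad}
Let $h\in\mathcal K$ and let $\pi$ have marginals $\mu,\nu$. Then $\E A_M(h)=\int h\dd\pi$ and $\norm{A_M(h)-\E A_M(h)}_{\psi_1}\le C\norm h_\infty$, with $C$ absolute. If $\pi=\pi^\theta$, then
\[
\E A_M(h)=\tfrac12\tr([h]K_\theta),\qquad\Var A_M(h)=\frac{M-1}{2M}\tr\big(([h]\Sigma_\theta)^2\big)+\frac1M\Var h(Z_1).
\]
\end{lemma}

\begin{proof}
Put $h^\sharp(z,z')=h(x,x')+h(x,y')+h(y,x')+h(y,y')$. Then
\[
A_M(h)=\frac1M\sum_{i<j}h^\sharp(Z_i,Z_j)+\frac1M\sum_ih(Z_i).
\]
The function $h^\sharp$ has $\pi$-integral zero in each argument and is the kernel of $J[h]J^*$. This gives the mean and the variance. The variables $D_j=\sum_{i<j}h^\sharp(Z_i,Z_j)$ are martingale differences. Given $Z_j$, the variable $D_j$ is a sum of independent centred terms. Two applications of Rio's inequality give $\norm{M^{-1}\sum_jD_j}_{L^n}\le4n\norm h_\infty$. The remaining average is bounded by $\norm h_\infty$.
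\end{proof}

Call a centred process $\Xi(\theta)$ \emph{$B$-regular} if it has continuous paths and $\norm{\Xi(\theta)-\Xi(\theta')}_{\psi_1}\le B|\theta-\theta'|$. The next two results are versions of the usual chaining and peeling arguments (compare \cite[Section 5.8]{vdV}). We prove them because we need to track the dependence on $B$. The symbols $C_d$ and $\alpha$ denote constants that depend only on $d$ and may increase from line to line.

\begin{lemma}\label{lem:chain}
Let $\theta^\circ\in E\subset\Ball(\theta^\circ,\delta)$, and let $\Xi^N$ be the average of $N$ independent copies of a $B$-regular process on $E$. For $x\ge1$,
\[
\Pb\Big(\sup_{\theta\in E}|\Xi^N(\theta)-\Xi^N(\theta^\circ)|>C_dB\delta\big(\sqrt{x/N}+x/N\big)\Big)\le2e^{-x}.
\]
In particular, the supremum has $L^4$ norm at most $C_dB\delta/\sqrt N$.
\end{lemma}

\begin{proof}
Let $E_0=\{\theta^\circ\}$. For $j\ge1$ choose a $2^{-j}\delta$-net $E_j\subset E$ with at most $(3\cdot2^j)^d\le e^{2dj}$ points, and link each of its points to a nearest point of $E_{j-1}$. Apply Bernstein's inequality to each link, with $x+(2d+1)j$ in place of $x$. The total failure probability is at most $\sum_{j\ge1}2e^{-x-j}\le2e^{-x}$. Sum the bounds over $j$ and use continuity.
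\end{proof}

\begin{proposition}\label{prop:M}
Let $\ell$ be a random continuous function on $\bar\Theta$, let $\ell^N$ be the average of $N$ independent copies, and let $\hat\theta$ minimise $\ell^N$. Fix $\theta^\circ\in\bar\Theta$ and $B\ge\max(2,D)$, and put $\Delta=\hat\theta-\theta^\circ$.
\begin{enumerate}
\item[(i)] Suppose that $\ell-\E\ell$ is $B$-regular and $\E\ell(\theta)-\E\ell(\theta^\circ)\ge|\theta-\theta^\circ|^2/B$ on $\bar\Theta$. Then $\Pb(|\Delta|\ge t)\le4\exp(-Nt^2/B^\alpha)$ for all $t>0$.
\item[(ii)] Suppose also that $\ell$ is $C^1$ on $\Ball(\theta^\circ,1/B)\subset\Theta$ and $\norm{\nabla\ell(\theta^\circ)}_{L^4}\le B$. Assume that on this ball the components of $\nabla\ell-\E\nabla\ell$ are $B$-regular and
\[
|\E\nabla\ell(\theta)-H(\theta-\theta^\circ)|\le B|\theta-\theta^\circ|^2
\]
for a symmetric matrix $H\succeq\Id/B$. Then $\Lambda=-H^{-1}\nabla\ell^N(\theta^\circ)$ satisfies
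\[
\norm{\Delta-\Lambda}_{L^2}\le\frac{B^\alpha}N,\qquad\big\|N\,\E\Delta\Delta^\top-H^{-1}\Cov(\nabla\ell(\theta^\circ))H^{-1}\big\|\le\frac{B^\alpha}{\sqrt N}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $x=Nt^2/B^\alpha$. We may assume $t\le D$ and $x\ge1$. If $t\le|\Delta|\le2t$, the increment of $\ell^N-\E\ell$ between $\theta^\circ$ and $\hat\theta$ has modulus at least $t^2/B$. For $\alpha$ large enough, Lemma~\ref{lem:chain} with $\delta=2t$ bounds the probability of this by $2e^{-x}$. Replace $t$ by $2^jt$ and sum over $j\ge0$ to obtain $2\sum_je^{-4^jx}\le4e^{-x}$.

(ii) By (i) and Rio's inequality, $\norm\Delta_{L^8}+\norm\Lambda_{L^4}\le B^\alpha/\sqrt N$. On the event $|\Delta|\ge1/B$ we have $|\Delta-\Lambda|\le B|\Delta|(|\Delta|+|\Lambda|)$, and the right side has $L^2$ norm at most $B^\alpha/N$.

On the complement, $\nabla\ell^N(\hat\theta)=0$, and hence
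\[
|\Delta-\Lambda|\le B^2|\Delta|^2+B\,\omega(|\Delta|).
\]
Here $\omega(\delta)$ is the largest modulus of an increment of $\nabla\ell^N-\E\nabla\ell$ between $\theta^\circ$ and a point at distance at most $\min(\delta,1/B)$. Let $t_j=2^j/\sqrt N$. Markov's inequality gives $\Pb(|\Delta|>t_j)^{1/4}\le B^\alpha4^{-j}$. By Lemma~\ref{lem:chain},
\[
\norm{\omega(|\Delta|)}_{L^2}\le\norm{\omega(t_0)}_{L^2}+\sum_{j\ge0}\norm{\omega(t_{j+1})}_{L^4}\,\Pb(|\Delta|>t_j)^{1/4}\le B^\alpha/N .
\]
This proves the first bound. The second follows by Cauchy--Schwarz, since $\Lambda$ is centred.
\end{proof}

\section{Non-asymptotic efficiency results}\label{sec:proofs}
\subsection{Regularity of $g_M^N(\theta)$}
A dot denotes the derivative in the direction of a unit vector $e\in\R^d$.

\begin{lemma}\label{lem:loss}
The map $\theta\mapsto r^\theta\in\mathcal K$ is $C$-Lipschitz on $\bar\Theta$, and on $\Ball(\theta_0,2\delta_0)$ it has a $C$-Lipschitz derivative. On that ball, $b^\theta=-\dot r^\theta$ satisfies
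\begin{equation}\label{eq:grad}
[b^\theta]=\Sigma_\theta^{-1}\dot K_\theta\Sigma_\theta^{-1},\qquad-\dot g_M^1(\theta)=A_M(b^\theta)-\tfrac12\tr([b^\theta]K_\theta).
\end{equation}
On $\Theta_0$, the matrix $I_\infty$ is $C$-Lipschitz and $c\,\Id\preceq I_\infty\preceq C\,\Id$. Finally, for all $\theta,\theta^*\in\bar\Theta$ and $M\ge1$,
\begin{equation}\label{eq:growth}
\E_{\theta^*}g_M^1(\theta)-\E_{\theta^*}g_M^1(\theta^*)\ge\tfrac18\norm{p^\theta-p^{\theta^*}}_{L^2(\mu\otimes\nu)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Regard \eqref{eq:r} and the trace term in \eqref{eq:loss} as functions of $q\in\mathcal K$, with $K=[q]$, on the open set $\norm K<1$. Note that $\norm K\le\norm K_{\HS}\le2\norm q_\infty$. The map \eqref{eq:r} is composed of bounded multilinear maps and the inversion of $\Id+K$. It is therefore smooth, with bounded first and second derivatives on the convex set $\{\norm q_\infty\le U,\ \norm K\le\lambda\}$. Definition~\ref{def:class} now gives the claims about $r^\theta$.

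The trace term equals $\frac12\sum_{n\ge2}(-1)^n\frac{n-1}n\tr K^n$. Termwise differentiation gives $\frac12\tr(K\Sigma^{-2}\dot K)$, which proves \eqref{eq:grad}. The upper and Lipschitz bounds on $I_\infty$ follow from its formula. Since $\Sigma\preceq2\,\Id$, \eqref{eq:ident} gives
\[
e^\top I_\infty e=\tfrac12\norm{\Sigma^{-1/2}\dot K\Sigma^{-1/2}}_{\HS}^2\ge\tfrac18\norm{\dot K}_{\HS}^2\ge\tau^2/4 .
\]

For \eqref{eq:growth}, put $R=K_\theta-K_{\theta^*}$ and follow the segment $K_{\theta^*}+tR$, $0\le t\le1$. By the calculation above and Lemma~\ref{lem:quad}, the $t$-derivative of the expected loss is
\[
\tfrac t2\tr\big(((\Sigma_{\theta^*}+tR)^{-1}R)^2\big)\ge\tfrac t8\norm R_{\HS}^2 .
\]
Integrate and use $\norm R_{\HS}^2=2\norm{p^\theta-p^{\theta^*}}^2_{L^2(\mu\otimes\nu)}$.
\end{proof}

\subsection{Convergence of $I_M(\theta)$}
The score of $M$ intact pairs has only a first-order Hoeffding kernel. We will show that, in an observable function, the relevant part of the first kernel forces a second kernel of comparable size. The second kernel contributes to the variance with weight $\binom M2$ rather than $M$, and this keeps $I_M$ bounded. Repeating the argument one order higher gives the exact limit.

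Let $\pi=p\cdot(\mu\otimes\nu)$ have marginals $\mu,\nu$ and maximal correlation at most $\lambda<1$. Then $V=J\mathbb H$ is closed in $L^2(\pi)$. Let $W$ be the orthogonal complement of $V$ and the constants, so that
\[
W=\{w\in L^2(\pi):\E(w\mid X)=\E(w\mid Y)=0\}.
\]
Write $P_V,P_W$ for the orthogonal projections. Unlabelled norms and inner products of functions of $n$ pairs are those of $L^2(\pi^{\otimes n})$.

\begin{definition}
A \emph{certificate of order $m\ge2$} for $u\in L^2(\pi)$ is a function $a\in L^2(\pi^{\otimes m})$ that is symmetric in the pairs, is orthogonal to all observable functions in $L^2(\pi^{\otimes m})$, and has first Hoeffding kernel $a_1=u$.
\end{definition}

Testing against $\sum_iv(z_i)$ with $v\in V$ shows that such a $u$ lies in $W$. We construct certificates from alternating cycles, the familiar moves between tables with equal margins \cite{DS}.

\begin{lemma}[Existence of certificates]\label{lem:cycle}
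Suppose that $p\le U$, and choose $m\ge2$ with $4mU\lambda^{2m-3}\le1$. Every $u\in W$ has a certificate of order $m$ with $\norm a^2\le4mU^m\norm u^2$.
\end{lemma}

\begin{proof}
Read indices modulo $m$. For $w,w'\in L^2(\pi)$ put
\[
\gamma=\prod_ip(x_{i+1},y_i),\qquad h^w=\sum_iw(x_i,y_i)-\sum_iw(x_{i+1},y_i),\qquad\mathcal E(w,w')=\int h^wh^{w'}\dd\Gamma,
\]
where $\Gamma=\gamma\cdot\pi^{\otimes m}$. The density of $\Gamma$ with respect to $(\mu\otimes\nu)^{\otimes m}$ has one factor $p$ for each edge of the cycle $x_1,y_1,x_2,\dots,y_m,x_1$. The substitution $x_i\mapsto x_{-i}$, $y_i\mapsto y_{-i-1}$ exchanges the two kinds of edges. It preserves $\Gamma$ and all observable functions, and it changes the sign of $h^w$.

Since $\gamma\le U^m$, this symmetry shows that $\mathcal E$ is a bounded form on $L^2(\pi)$. It also shows that $\gamma h^w$ is orthogonal in $L^2(\pi^{\otimes m})$ to all observable functions, and that
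\begin{equation}\label{eq:half}
\int\gamma h^w\sum_iw'(z_i)\dd\pi^{\otimes m}=\tfrac12\mathcal E(w,w').
\end{equation}

We claim that $\mathcal E(w,w)\ge m\norm w^2$ for $w\in W$. Let $P,T,R:L^2(\nu)\to L^2(\mu)$ have kernels $p$, $p-1$ and $wp$. Then $\norm T\le\lambda$ and $\norm R_{\HS}^2\le U\norm w^2$. Expand $(h^w)^2$ as a sum over ordered pairs of edges.

Each of the $2m$ diagonal terms equals $\int w^2\tilde p\dd\pi$, where $\tilde p$ is the kernel of $P(P^*P)^{m-1}$. Thus $\tilde p-1$ is the kernel of $T(T^*T)^{m-1}$. Every row and column of $p-1$ has squared $L^2$ norm at most $U$, so $|\tilde p-1|\le U\lambda^{2m-3}$.

Each of the other $2m(2m-1)$ terms is, up to sign, the trace of a product of two factors from $\{R,R^*\}$ and $2m-2$ factors from $\{P,P^*\}$. Because $w\in W$, the ranges of $R$ and $R^*$ consist of centred functions. On such functions $P,P^*$ agree with $T,T^*$, which again produce centred functions. The term is therefore at most $\lambda^{2m-2}\norm R_{\HS}^2$ in modulus. Altogether,
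\[
\mathcal E(w,w)\ge2m\big(1-2mU\lambda^{2m-3}\big)\norm w^2\ge m\norm w^2 .
\]

By the Riesz representation theorem there is $w\in W$ with $\mathcal E(w,w')=2m\ip{u,w'}$ for all $w'\in W$. Both sides vanish when $w'$ is constant or lies in $V$, so the identity holds on all of $L^2(\pi)$. Taking $w'=w$ and using the claim gives $\mathcal E(w,w)\le4m\norm u^2$. Let $a$ be the average of $\gamma h^w$ over permutations of the $m$ pairs. It is orthogonal to all observable functions, \eqref{eq:half} gives $a_1=u$, and $\norm a^2\le U^m\mathcal E(w,w)$.
\end{proof}

The next lemma does not require $p$ to be bounded.

\begin{lemma}\label{lem:transfer}
Let $a$ be a certificate of order $m$ for $u$. Let $M>m$, let $F\in L^2(\pi^{\otimes M})$ be observable, and put $\eta^2=\sum_{n\ge3}\binom Mn\norm{F_n}^2$. The following hold with $C_m$ depending only on $m$.
\begin{enumerate}
\item[(i)] $\big|\ip{u,F_1}+\frac{m-1}2\ip{a_2,F_2}\big|\le C_m\norm aM^{-3/2}\eta$. For $m=2$ the left side is zero.
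\item[(ii)] $|\ip{u,F_2(\cdot,z)}|\le\norm a\,\beta(z)$ for almost every $z$, where $\norm\beta\le C_mM^{-3/2}\eta$. The function $\beta$ and the null set depend only on $F$ and $m$.
\item[(iii)] $-(m-1)\ip{a_2,v\otimes v'}=\int uvv'\dd\pi$ for $v,v'\in V\cap L^4(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every observable $F'\in L^2(\pi^{\otimes m})$ satisfies
\begin{equation}\label{eq:orth}
m\ip{u,F'_1}+\sum_{n=2}^m\binom mn\ip{a_n,F'_n}=0 .
\end{equation}
For $3\le n\le m+1$ we have $\binom Mn\ge(M/n)^3$, and hence $\norm{F_n}\le C_mM^{-3/2}\eta$.

Fixing or integrating out some of the pairs leaves a function observable in the remaining pairs. So \eqref{eq:orth} applies to $\E(F\mid Z_1,\dots,Z_m)$, which gives (i). For almost every $z$ it also applies to
\[
\E(F\mid Z_1,\dots,Z_m,Z_{m+1}=z)-\E(F\mid Z_1,\dots,Z_m),
\]
whose $n$th kernel is $F_{n+1}(\cdot,z)$. Cauchy--Schwarz gives (ii) with $\beta(z)^2=\sum_{n=2}^m\binom mn\norm{F_{n+1}(\cdot,z)}^2$.

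For (iii), take $F'=\big(\sum_iv(z_i)\big)\big(\sum_iv'(z_i)\big)$. It is observable, with $F'_1=vv'-\ip{v,v'}$, $F'_2=v\otimes v'+v'\otimes v$, and no higher kernels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:info}]
Fix $\theta\in\Theta_0$ and a unit vector $e$, and drop $\theta$ from the notation. Put $F=e\cdot S_M$, $i_M=e^\top I_Me$ and $i_\infty=e^\top I_\infty e$.

\emph{Step 1: the score.} For $|t|\le\delta_0$ we have $0\le p+t\dot p+\mathcal L't^2/2$. Hence $\dot p=0$ where $p=0$, and the choice $t=\pm\delta_0\sqrt{p/U}$ gives $\dot p^2\le Cp$. Thus $s=\dot p/p$ satisfies $\norm s\le C$. Differentiating the marginal constraints shows that $s\in W$. For every bounded observable $F'$,
\[
\E F'F=\int F'\dot L_M\dd(\mu\otimes\nu)^{\otimes M}=\E\Big(F'\sum_is(Z_i)\Big).
\]
So $F$ is the conditional expectation of $\sum_is(Z_i)$ given the observable $\sigma$-algebra. In particular,
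\begin{equation}\label{eq:score}
i_M=M\ip{s,F_1}\qquad\text{and}\qquad i_M\le M\norm s^2 .
\end{equation}

\emph{Step 2: the limiting kernel.} Let $a$ be the certificate for $s$ from Lemma~\ref{lem:cycle}, with $m$ minimal. Put $\kappa=-(m-1)(P_V\otimes P_V)a_2$. For bounded $\Phi,\Phi'\in\mathbb H$, Lemma~\ref{lem:transfer}(iii) gives
\[
\ip{\kappa,J\Phi\otimes J\Phi'}=\int(J\Phi)(J\Phi')\,\dot p\dd(\mu\otimes\nu)=\ip{\Phi,\dot K\Phi'}_{\mathbb H}.
\]
By density, the two outer expressions agree for all $\Phi,\Phi'\in\mathbb H$. Since $J\Sigma^{-1/2}$ is an isometry of $\mathbb H$ onto $V$,
\[
\norm\kappa^2=\norm{\Sigma^{-1/2}\dot K\Sigma^{-1/2}}_{\HS}^2=2i_\infty .
\]

\emph{Step 3: the upper bound.} Let $M>m$. By Lemma~\ref{lem:cycle} we may take the supremum over all unit vectors $u\in W$ in Lemma~\ref{lem:transfer}(ii). This gives $\norm{P_WF_2(\cdot,z)}\le C\beta(z)$. As $F_2$ is symmetric and centred in each argument,
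\[
\norm{F_2-(P_V\otimes P_V)F_2}\le2\norm{(P_W\otimes\Id)F_2}\le CM^{-3/2}\eta .
\]
Combine this with \eqref{eq:score}, Lemma~\ref{lem:transfer}(i) and Cauchy--Schwarz:
\[
i_M\le\frac M2\norm\kappa\,\norm{F_2}+\frac{C\eta}{\sqrt M}\le\Big(\frac M{M-1}\,i_\infty+\frac{C^2}M\Big)^{1/2}\Big(\binom M2\norm{F_2}^2+\eta^2\Big)^{1/2}.
\]
The last factor is at most $\norm F=\sqrt{i_M}$. Therefore
\begin{equation}\label{eq:upperinfo}
i_M\le i_\infty+C/M .
\end{equation}
For $M\le m$ the same bound follows from \eqref{eq:score} after enlarging $C$.

\emph{Step 4: approximation of the score.} Let $Q=-\dot g_M^1=A_M(b)-\E A_M(b)$, as in \eqref{eq:grad}. Lemma~\ref{lem:quad} gives $\E Q^2=i_\infty+O(1/M)$. The statistic $Q$ is observable, and its first kernel is $(b-\int b\dd\pi)/M$. Hence
\[
\E FQ=\int b\,\dot p\dd(\mu\otimes\nu)=\tfrac12\tr([b]\dot K)=i_\infty .
\]
It follows that $0\le\E(F-Q)^2=i_M-i_\infty+O(1/M)$. Together with \eqref{eq:upperinfo}, this bounds both $|i_M-i_\infty|$ and $\E(F-Q)^2$ by $C/M$. Finally, Cauchy--Schwarz gives $i_M\ge i_\infty^2/\E Q^2\ge c$. Since $e$ was arbitrary, the theorem follows.
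\end{proof}

\subsection{Convergence of the estimators}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:M} to $\ell=g_M^1$ with $\theta^\circ=\theta^*$. Quadratic growth follows from \eqref{eq:growth} and \eqref{eq:ident}. Lemmas~\ref{lem:quad} and~\ref{lem:loss} give the regularity and moment conditions, with $B$ independent of $M$. By \eqref{eq:grad},
\[
\E_{\theta^*}\dot\ell(\theta)=\tfrac12\tr\big([b^\theta](K_\theta-K_{\theta^*})\big)=e^\top I_\infty(\theta^*)(\theta-\theta^*)+O(|\theta-\theta^*|^2),
\]
so we may take $H=I_\infty(\theta^*)$. Part (i) gives the tail bound.

Step 4 above shows that $\Cov\nabla\ell(\theta^*)=I_\infty(\theta^*)+O(1/M)$, and Theorem~\ref{thm:info} gives $I_\infty^{-1}=I_M^{-1}+O(1/M)$. Part (ii) therefore gives the second bound. It also reduces the limit law to that of $\sqrt N\Lambda$. The summands of $\Lambda$ have fourth moments bounded uniformly in $M$, so Lyapunov's central limit theorem applies.
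\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BSS}]
It is shown in \cite[Section 3.3]{BSS} that, for large $M$, the Hessian of $f_M$ is uniformly positive definite on a ball of fixed radius about $\theta_M$, and that $f_M-f_M(\theta_M)$ exceeds a fixed positive number outside this ball. As $D<\infty$, this gives quadratic growth uniformly in $M\ge M_0$. Splitting off the linear term, as in \cite{BSS}, write
\[
f_M^1(\theta)=-A_M(q^\theta)+\frac1{M^2}\sum_{i,j}\varphi_M\big(q^\theta(X_i,Y_j)\big),\qquad\varphi_M(x)=Mx-M^2\log(1+x/M).
\]
The derivatives $\varphi_M'(x)=x/(1+x/M)$ and $\varphi_M''(x)=(1+x/M)^{-2}$ are bounded on $[-1,U]$, uniformly in $M\ge2$. Together with Lemma~\ref{lem:quad}, this gives the regularity and moment conditions of Proposition~\ref{prop:M}, uniformly in $M$. Part (i) proves the tail bound.

If $p^*=p^{\theta^*}$, then $f_M(\theta)-f_M(\theta^*)$ is $M^2$ times the Kullback--Leibler divergence between the densities $1+q^{\theta^*}/M$ and $1+q^\theta/M$. Hence $\theta_M=\theta^*$, and
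\[
\nabla f_M(\theta)=\int\frac{(p^\theta-p^{\theta^*})\nabla p^\theta}{1+q^\theta/M}\dd(\mu\otimes\nu).
\]
So part (ii) applies with $H=G+O(1/M)$. The gradient of the $\varphi_M$ term changes by $O(1/M)$ when one pair is replaced, so its covariance is $O(1/M)$ by the Efron--Stein inequality. By Lemma~\ref{lem:quad}, $\Cov A_M(\nabla q^{\theta^*})\to\Omega$. Thus $\Cov\nabla f_M^1(\theta^*)\to\Omega$, and the claim follows.
\end{proof}

\subsection{Optimality of the estimator}
We use a weighted van Trees inequality, due to Gill and Levit \cite{GL}. We include the proof of the case we need, since our densities may vanish.

\begin{lemma}\label{lem:vT}
Let $\mathcal I(\theta)$ be symmetric and positive definite on $\Theta_0$, with $I_M\preceq(1+\varepsilon)\mathcal I$. Suppose that $\norm{\mathcal I}$, $\norm{\mathcal I^{-1}}$ and the Lipschitz constant of $\mathcal I$ are at most $B$, where $B\ge\max(2,D)$. Then every estimator satisfies
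\[
\sup_{\theta\in\Ball}\frac{N\,\E_\theta|\tilde\theta-\theta|^2}{\tr\mathcal I(\theta)^{-1}}\ge\Big(1+\varepsilon+\frac{B^\alpha}{N\delta^2}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
Projecting onto $\Ball$, we may assume that $\tilde\theta$ is bounded. Give $\theta$ a prior density $w^2$, where $w$ is smooth, supported in the interior of $\Ball$, and $\int|\nabla w|^2\le C_d\delta^{-2}$. Let $\Pi$ be the product of $w^2$ and the $N$ batch likelihoods. It is nonnegative and $C^1$ in $\theta$, so $\nabla\Pi=0$ where $\Pi=0$. Put $v=\tr\mathcal I^{-1}$ and $A=\mathcal I^{-1}/v$. With the divergence taken row by row, set
\[
\Upsilon=\frac{\dv(A\Pi)}\Pi=A\sum_{k=1}^NS_M^k+\dv A+\frac{2A\nabla w}w .
\]
Under the joint density $\Pi$, integration by parts in $\theta$ gives $\E\,(\tilde\theta-\theta)\cdot\Upsilon=\E\tr A=1$. Given $\theta$, the scores $S_M^k$ are independent and centred. Hence
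\[
\E\big(v|\Upsilon|^2\big)\le N\,\E\big(v\tr(AI_MA)\big)+B^\alpha\delta^{-2}\le N(1+\varepsilon)+B^\alpha\delta^{-2}.
\]
The claim follows from $1\le\E(|\tilde\theta-\theta|^2/v)\,\E(v|\Upsilon|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bound in \eqref{eq:minimax} follows from Theorem~\ref{thm:upper}. By Theorem~\ref{thm:info} and Lemma~\ref{lem:loss}, Lemma~\ref{lem:vT} applies with $\mathcal I=I_\infty$, $\varepsilon=C/M$ and $B=C$. Since $\tr I_\infty^{-1}\ge(1-C/M)\tr I_M^{-1}$, the lower bound follows.

Now let the densities be bounded below, and allow the constants to depend on this bound. We verify the hypotheses of Proposition~\ref{prop:M} for $\ell=-\log L_M^\theta$, with $B=CM^3$ and $H=I_M(\theta^*)$.

Each product in $L_M^\theta$ has a $CM$-Lipschitz logarithm on $\bar\Theta$. Its first and second derivatives are bounded by $CM$ and $CM^2$ times the product itself. These properties pass to the average $L_M^\theta$. On $\Ball(\theta_0,2\delta_0)$ it follows that $|S_M|\le CM$, that $S_M$ is $CM^2$-Lipschitz, and that $I_M$ is $CM^3$-Lipschitz. Moreover,
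\[
\E_{\theta^*}\nabla\ell(\theta)=\int S_M(\theta)\big(L_M^\theta-L_M^{\theta^*}\big)\dd(\mu\otimes\nu)^{\otimes M}=I_M(\theta^*)(\theta-\theta^*)+O(M^3|\theta-\theta^*|^2).
\]
For quadratic growth, consider the observable statistic $A_M(q^\theta-q^{\theta^*})$. It is bounded by $M\mathcal L|\theta-\theta^*|$, and its means under $\theta$ and $\theta^*$ differ by $\norm{p^\theta-p^{\theta^*}}^2_{L^2(\mu\otimes\nu)}$. By \eqref{eq:ident}, $\norm{L_M^\theta-L_M^{\theta^*}}_{L^1}\ge c|\theta-\theta^*|/M$. Pinsker's inequality then gives $\E\ell(\theta)-\E\ell(\theta^*)\ge c|\theta-\theta^*|^2/M^2$.

Proposition~\ref{prop:M} now shows that the maximum likelihood estimator has $\mathcal R_M^N\le1+(CM^3)^\alpha N^{-1/2}$. Lemma~\ref{lem:vT} with $\mathcal I=I_M$ and $\varepsilon=0$ shows that every estimator has $\mathcal R_M^N\ge1-(CM^3)^\alpha/(N\delta^2)$. Both remainders vanish uniformly over $2^M\le\log N$ as $N\to\infty$. The remainders in \eqref{eq:minimax} vanish uniformly over $2^M>\log N$.
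\end{proof}

\section{Examples}\label{sec:examples}
Let $d=1$. By Theorem~\ref{thm:upper} and Proposition~\ref{prop:BSS}, the mean squared error of $\theta_M^N$ divided by that of $\est$ tends to $\Omega I_\infty/G^2$ as $M,N\to\infty$. Cauchy--Schwarz, applied to $\Sigma^{1/2}\dot K\Sigma^{1/2}$ and $\Sigma^{-1/2}\dot K\Sigma^{-1/2}$, shows that this ratio is at least one. Equality requires $\Sigma\dot K\Sigma$ to be a multiple of $\dot K$. Comparing the diagonal blocks then gives $K\dot K+\dot KK=0$. The improvement is therefore strict whenever $\norm{p^\theta}_{L^2(\mu\otimes\nu)}^2=1+\frac12\tr K_\theta^2$ has nonzero derivative at $\theta^*$.

If $K_\theta$ has eigenvalues $\pm\lambda_n(\theta)$ and eigenfunctions independent of $\theta$, then
\begin{equation}\label{eq:diag}
G=\sum_n\dot\lambda_n^2,\qquad\Omega=\sum_n\dot\lambda_n^2(1+\lambda_n^2),\qquad I_\infty=\sum_n\dot\lambda_n^2\,\frac{1+\lambda_n^2}{(1-\lambda_n^2)^2}.
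\end{equation}
For instance, take uniform marginals on $\{-1,1\}$ and $p^\theta=1+\theta xy$, with $\bar\Theta\subset(-1,1)$. The ratio is $\big((1+\theta^2)/(1-\theta^2)\big)^2$. It is about $91$ at $\theta=0.9$ and is unbounded as $\theta\to1$.

\subsection{Colocalisation on the torus}
In the first example of \cite{BSS}, $X$ is uniform on $\R^2/\mathbb Z^2$ and $Y-X$ is an independent wrapped normal vector with covariance $\sigma^2\Id$. When $\sigma$ ranges over a compact subinterval of $(0,\infty)$, all our assumptions hold, including the lower bound on the densities. Here $\lambda_n=e^{-2\pi^2\sigma^2|n|^2}$ for $n\in\mathbb Z^2\setminus\{0\}$. The kernel $r^\sigma$ has Fourier coefficients $\lambda_n^2/(1-\lambda_n^2)$ within a species and $-\lambda_n/(1-\lambda_n^2)$ between species.

With $t=4\pi^2\sigma^2|n|^2$ we have $\lambda_n^2=e^{-t}$ and $\sigma^2\dot\lambda_n^2=t^2e^{-t}$. Viewing \eqref{eq:diag} as Riemann sums gives, as $\sigma\to0$,
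\[
4\pi\sigma^4G\to2,\qquad4\pi\sigma^4\Omega\to\frac94,\qquad4\pi\sigma^4I_\infty\to\int_0^\infty\frac{t^2e^{-t}(1+e^{-t})}{(1-e^{-t})^2}\dd t=4\zeta(2)-2\zeta(3).
\]
Thus the ratio of mean squared errors tends to $\frac9{16}(4\zeta(2)-2\zeta(3))\approx2.35$. One intact pair has information asymptotic to $4/\sigma^2$. For small $\sigma$, a very large batch is therefore worth about $0.083/\sigma^2$ intact pairs. This quantifies the diminishing benefit of large $M$ seen in the simulations of \cite{BSS}.

\subsection{Correlation of a bivariate normal distribution}
The second example of \cite{BSS} is the classical one of \cite{DG,CL}. Here $p^\rho$ is unbounded for $\rho\ne0$, so we replace Lemma~\ref{lem:cycle} by an explicit certificate.

\begin{theorem}\label{thm:normal}
Let $\pi^\rho$ be the bivariate normal law with standard marginals and correlation $\rho\in(-1,1)$. Then
\[
\lim_{M\to\infty}I_M(\rho)=\sum_{n\ge1}n^2\rho^{2n-2}\,\frac{1+\rho^{2n}}{(1-\rho^{2n})^2}.
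\]
\end{theorem}

The first term is the information of one intact pair. At $\rho=-0.5$, the value simulated in \cite{BSS}, this term is about $2.22$ and the whole sum is about $4.42$.

\begin{proof}
Write $\pi=\pi^\rho$. The score $s$ of one pair is a quadratic polynomial in $W$, and \eqref{eq:score} holds for $F=S_M$ as before.

\emph{Step 1: a certificate for $s$.} Let $C_\rho$ be the covariance matrix of $\pi$ and $\gamma=1-|\rho|$ its smallest eigenvalue. For small $\varepsilon$, let $\Gamma_\varepsilon$ be the law under which $(Z_1+Z_2)/\sqrt2$ and $(Z_1-Z_2)/\sqrt2$ are independent centred normal vectors with covariances
\[
2C_\rho-\gamma\,\Id\qquad\text{and}\qquad\begin{pmatrix}\gamma&2\varepsilon\\2\varepsilon&\gamma\end{pmatrix}.
\]
Define
\[
a=\partial_\varepsilon\Big|_{\varepsilon=0}\frac{\mathrm d\Gamma_\varepsilon}{\mathrm d\pi^{\otimes2}}=\frac{(x_1-x_2)(y_1-y_2)}{\gamma^2}\,\frac{\mathrm d\Gamma_0}{\mathrm d\pi^{\otimes2}}.
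\]
At $\varepsilon=0$ both covariances lie strictly between $0$ and $2C_\rho$, so $a\in L^2(\pi^{\otimes2})$. The function $a$ is symmetric in the pairs. Exchanging $y_1$ and $y_2$ preserves $\Gamma_0$ and changes the sign of the prefactor, so $a$ is orthogonal to observable functions. Under $\Gamma_\varepsilon$ the law of $Z_1$ is $\pi^{\rho+\varepsilon}$, so $a_1=s$.

For $M\ge3$, \eqref{eq:score} and Lemma~\ref{lem:transfer}(i) give $I_M=-\frac M2\ip{a_2,F_2}$. Since $\binom M2\norm{F_2}^2+\eta^2\le I_M$, the quantities $I_M$, $\norm{MF_2}$ and $\eta$ are bounded in $M$.

\emph{Step 2: functions with a certificate of order two are dense in $W$.} These functions form a linear space. Let $w\in W$ be orthogonal to it. Subtract from $w(z_1)+w(z_2)$ its projection onto the observable functions, and call the result $a'$. This is a certificate for $a'_1$, so $\norm{a'}^2=2\ip{a'_1,w}=0$. Because the normal density is positive, it follows that
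\[
w(x_1,y_1)+w(x_2,y_2)=w(x_1,y_2)+w(x_2,y_1)
\]
Lebesgue-almost everywhere. By Fubini's theorem, $w=\phi(x)+\chi(y)$ for some measurable $\phi,\chi$.

To see that $\chi\in L^2(\nu)$, let $\chi_n$ be its truncation to $[-n,n]$, and let $Y,Y'$ be conditionally independent copies given $X$. The maximal correlation is $|\rho|$, so
\[
(1-\rho^2)\Var\chi_n(Y)\le\tfrac12\E\big(\chi_n(Y)-\chi_n(Y')\big)^2\le\tfrac12\E\big(w(X,Y)-w(X,Y')\big)^2\le\norm w^2 .
\]
Fatou's lemma gives $\iint(\chi(y)-\chi(y'))^2\dd\nu\dd\nu<\infty$. Hence $\chi$, and then $\phi$, are square integrable. So $w\in V\cap W=\{0\}$.

\emph{Step 3: the limit.} By Lemma~\ref{lem:transfer}(ii), $\ip{u\otimes u',MF_2}\to0$ whenever $u$ has a certificate and $u'\in L^2(\pi)$. Put $\kappa=-(P_V\otimes P_V)a_2$. Step 2, together with the boundedness and symmetry of $MF_2$, gives
\[
I_M=\tfrac M2\ip{\kappa,F_2}+o(1)\le\Big(\frac{M}{2(M-1)}\Big)^{1/2}\norm\kappa\sqrt{I_M}+o(1).
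\]
Hence $\limsup I_M\le\frac12\norm\kappa^2$.

Let $h_n$ be the orthonormal Hermite polynomials, so that $\E h_n(X)h_{n'}(Y)=\rho^n\delta_{nn'}$. The functions
\[
v_n^\pm=\frac{h_n(x)\pm h_n(y)}{\sqrt{2(1\pm\rho^n)}},\qquad n\ge1,
\]
form an orthonormal basis of $V$. By Lemma~\ref{lem:transfer}(iii), $\kappa$ is diagonal in this basis, with entries $\kappa_n^\pm=\pm n\rho^{n-1}/(1\pm\rho^n)$. Thus $\frac12\norm\kappa^2$ is the series in the theorem.

For the reverse inequality, fix $n_0$ and consider the observable statistic
\[
Q=\frac1{2M}\sum_{n\le n_0,\,\pm}\kappa_n^\pm\Big(\sum_iv_n^\pm(Z_i)\Big)^2 .
\]
We have $\Cov(S_M,Q)=\frac12\sum_{n\le n_0,\pm}(\kappa_n^\pm)^2$, and $\Var Q$ tends to the same number as $M\to\infty$. By Cauchy--Schwarz, $\liminf I_M$ is at least this number. Let $n_0\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} Z.~Bai and T.~Hsing. The broken sample problem. \emph{Probab. Theory Related Fields} 131 (2005), 528--552.
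\bibitem{BBSSS} F.~Beier, H.~Bi, C.~Sarrazin, B.~Schmitzer and G.~Steidl. Transfer operators from batches of unpaired points via entropic transport kernels. arXiv:2402.08425.
\bibitem{BSS} H.~Bi, B.~Schmitzer and T.~D.~Stier. Density estimation from batched broken random samples. arXiv:2602.09833.
\bibitem{CL} H.-P.~Chan and W.-L.~Loh. A file linkage problem of DeGroot and Goel revisited. \emph{Statist. Sinica} 11 (2001), 1031--1045.
\bibitem{DFG} M.~H.~DeGroot, P.~I.~Feder and P.~K.~Goel. Matchmaking. \emph{Ann. Math. Statist.} 42 (1971), 578--593.
\bibitem{DG} M.~H.~DeGroot and P.~K.~Goel. Estimation of the correlation coefficient from a broken random sample. \emph{Ann. Statist.} 8 (1980), 264--278.
\bibitem{DS} P.~Diaconis and B.~Sturmfels. Algebraic algorithms for sampling from conditional distributions. \emph{Ann. Statist.} 26 (1998), 363--397.
\bibitem{DLP} D.~Duan, H.~Lyu and W.~Powell. Poisson contingency tables, Gibbs permutations, and entropic optimal transport. arXiv:2610.14616.
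\bibitem{GL} R.~D.~Gill and B.~Y.~Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1 (1995), 59--79.
\bibitem{HLP} Z.~Harchaoui, L.~Liu and S.~Pal. Asymptotics of discrete Schr\"odinger bridges via chaos decomposition. \emph{Bernoulli} 30 (2024). We refer to the version arXiv:2011.08963.
\bibitem{JWX} S.~Jiao, Y.~Wu and J.~Xu. The broken sample problem revisited: proof of a conjecture by Bai--Hsing and high-dimensional extensions. arXiv:2503.14619.
\bibitem{Rio} E.~Rio. Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} 22 (2009), 146--163.
\bibitem{vdV} A.~W.~van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}
\end{document}
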